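\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ut}{\underline t}
\newcommand{\uy}{\underline y}
\newcommand{\uf}{\underline f}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[The structure of class modules]{The structure of class modules from\\ $L$-series values in Tate algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
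The class number formula of Angl\`es, Pellarin, Tavares Ribeiro and Demeslay computes the initial Fitting ideal of a class module. We show that $L$-series values in Tate algebras compute all its Fitting ideals, for Drinfeld modules of any rank, over any finite extension and with any ring of coefficients. In the cyclotomic case we prove an analogue of Riemann's singularity theorem for the polynomial $\BB_s$. Its Taylor expansion at a Dirichlet character $\chi$ gives the elementary divisors of the $\chi$-part of Taelman's class module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field with $q$ elements, and put $A=k[\theta]$, $K=k(\theta)$ and $K_\infty=k((1/\theta))$. To a Drinfeld module over the ring of integers of a finite extension of $K$, Taelman \cite{Tae} attached a finite $A$-module, the \emph{class module}. He proved that an $L$-series value is the product of a regulator and of the monic generator of the Fitting ideal of this module. That generator plays the role of a class number: it does not distinguish $A/\theta^2$ from $(A/\theta)^2$.

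For class groups of cyclotomic number fields, Kolyvagin \cite{Kol} went from the order of the group to its structure by differentiating Stickelberger elements and circular units. Kurihara \cite{Kur} expressed such results through higher Fitting ideals. The purpose of this paper is to take the same step for class modules.

Throughout, a second indeterminate $x$ stands for $\theta$ acting through the Drinfeld module. Thus $L$-series values and Fitting ideals are written in $x$.

\subsection{Class modules over Tate algebras}
Angl\`es, Pellarin and Tavares Ribeiro \cite{APT} studied the Drinfeld modules $\phi_\theta=\theta+\alpha\tau$ whose parameter $\alpha$ lies in $A[\ut]=A[t_1,\dots,t_s]$. The value $L(1,\phi)$ then lies in a Tate algebra, and the class module $H_\phi$ is a $k[\ut][x]$-module. Their class number formula \cite[Theorem 5.11]{APT}, which rests on an appendix by Demeslay, computes $\Fitt_0$ of $H_\phi\otimes_{k[\ut]}k(\ut)$.

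Suppose that $\alpha=(t_1-\theta)\cdots(t_s-\theta)$, with $s\ge q$ and $s\equiv1\pmod{q-1}$. Let $\widetilde\pi$ be the Carlitz period and $\omega$ the Anderson--Thakur function. Then
\[
\BB_s=(-1)^{\frac{s-1}{q-1}}\,\widetilde\pi^{-1}L(1,\phi)\,\omega(t_1)\cdots\omega(t_s)
\]
is a polynomial \cite{AP}, and it generates $\Fitt_0(H_\phi)$ \cite[Theorem 7.7]{APT}. Its value at a Dirichlet character $\chi$ of type $s$ generates $\Fitt_0(H_\chi)$, where $H_\chi$ is the $\chi$-part of a cyclotomic class module \cite[Corollary 9.3]{APT}. This leads to a Herbrand--Ribet theorem \cite[Theorem 9.16]{APT} extending those of \cite{Tae2,AT}.

The class number formula has since been extended to Anderson modules \cite{Fang,Dem} and to general rings $A$ \cite{Mor,ANT22}, most recently with no admissibility hypothesis \cite{CGL}. It has also been made equivariant \cite{FGHP}. On the structure of $H_\chi$, the closest result is due to Angl\`es and Tavares Ribeiro \cite{ATR}: outside a proper Zariski closed set of characters of type $s$, the module $H_\chi$ is cyclic if $s\equiv1\pmod{q-1}$ and is zero otherwise. The expression of $\BB_s$ as a determinant is exploited in \cite{ANT19,LH}. To our knowledge, none of these works obtains the higher Fitting ideals of a class module, or its isomorphism class, from $L$-series values.

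\subsection{The main results}

\subsubsection{Higher Fitting ideals}
Let $O$ be the integral closure of $A$ in a finite extension of $K$, and let $R$ be a commutative $k$-algebra. Let $\phi$ be a Drinfeld module of any rank over $O\otimes_kR$, or an Anderson module as in \S\ref{anderson}. Multiplying $L(1,\phi)$ by explicit regulators built from $\exp_\phi$, we obtain polynomials $\BB_\phi(\uf)\in R[x]$ which play the role of $\BB_s$. We then deform $\phi$ by setting
\[
\psi_\theta=\phi_\theta+y_1B_1+\dots+y_hB_h,
\]
where the $y_l$ are new variables and the $B_l$ are polynomials in $\tau$ over $O$ without constant term. We prove (Theorem \ref{fitting}):

\medskip
\emph{For every $i\ge0$, the ideal $\Fitt_i(H_\phi)$ of $R[x]$ is generated by the Taylor coefficients of order at most $i$, at $\uy=0$, of the polynomials $\BB_\psi(\uf)$.}
\medskip

The case $i=0$, $R=k(\ut)$ is the class number formula, which we use in the proof. When $R$ is a field, the theorem gives $H_\phi$ up to isomorphism. This covers all the class modules of \cite{Tae}.

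\subsubsection{Deformations of the same rank}
The above $\psi$ may have larger rank than $\phi$. Under a minimality condition, which holds for Drinfeld modules with invertible leading coefficient, this can be avoided (Theorem \ref{newton}):

\medskip
\emph{The exponents of the elementary divisors of $H_\phi$ at a prime are, up to sign, the slopes of the Newton polygon formed by the Taylor coefficients along deformations of the same rank. For $\phi_\theta=\theta+\alpha\tau$ over $R[\theta]$, the deformations $\alpha+yb$ with $\deg b<\deg\alpha$ suffice.}
\medskip

The last assertion is false without the minimality condition (\S\ref{nonminimal}).

\subsubsection{Dirichlet characters}
The parameter $\alpha_\chi$ of a Dirichlet character is always minimal, so the previous result determines $H_\chi$ for every $\chi$, of any type. For $s\equiv1\pmod{q-1}$, the only $L$-series value involved is the one in $\BB_s$. Since $\BB_s$ is symmetric in the $t_i$, we may regard it as a polynomial $\BB_s(\alpha)$ in $x$ and the coefficients of $\alpha$. Let $k_a$ be the splitting field of the conductor $a$ of $\chi$, and let $\fp$ be a maximal ideal of $k_a[x]$. We obtain (Theorem \ref{characters}):

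\medskip
\emph{Let $b$ be the generic polynomial of degree less than $s$. Let $z_1,\dots,z_m$ be the zeros of $z\mapsto\BB_s(\alpha_\chi+zb)$ in the open $\fp$-adic unit disc. Then}
\[
(H_\chi)_\fp\cong\bigoplus_{j=1}^m k_a[x]/\fp^{\,v_\fp(z_j)}.
\]
\emph{Moreover, $m$ is the multiplicity of the hypersurface $\BB_s=0$ at $(\alpha_\chi,\fp)$.}
\medskip

The Herbrand--Ribet theorem of \cite{APT} is a criterion for $m\ge1$ when $\fp$ divides the conductor, and \cite[Corollary 9.3]{APT} computes $\sum_jv_\fp(z_j)$. We also strengthen the theorem of \cite{ATR} (Corollary \ref{codim}):

\medskip
\emph{The characters of type $s$ for which $H_\chi$ needs at least $m$ generators form a closed set. Its codimension is at least $2m-2$ if $s\equiv1\pmod{q-1}$, and at least $2m-1$ otherwise.}
\medskip

We use no Euler system. Our model is Kempf's proof of Riemann's singularity theorem (\cite{Kem}, \cite[Chapter VI]{ACGH}), with $\BB_s$ in the role of the theta function. The linear algebra is that of Eisenbud's $1$-generic matrices \cite{Eis}. For a Jacobian, the key fact is that a product of two non-zero sections is non-zero. Its substitute here is Proposition \ref{pade}, which we prove by rational approximation and the Cartier operator.

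\section{Notation and background}

We use the following notation.
\begin{itemize}
\item $E$: a finite extension of $K$; $O$: the integral closure of $A$ in $E$, with a fixed $A$-basis.
\item $R$: a commutative $k$-algebra; $O_R=O\otimes_kR$.
\item $E_{R,\infty}=O\otimes_AR((1/\theta))$. For $E=K$ and $R=k[\ut]$, this is the Tate algebra $\mathbb T_s(K_\infty)$.
\item $\tau$: the $R$-linear endomorphism $z\otimes c(\theta)\mapsto z^q\otimes c(\theta^q)$ of $E_{R,\infty}$.
\item $v_\infty$: the order in $1/\theta$, extended to vectors and matrices over $E_{R,\infty}$ as the minimum over coordinates.
\item $\res$: the coefficient of $\theta^{-1}$ in an element of $R((1/\theta))$.
\item $\cC$: the Cartier operator $\sum c_i\theta^i\mapsto\sum c_{qi+q-1}\theta^i$ on $R((1/\theta))$. It satisfies $\cC(g\,\tau(w))=\cC(g)w$ and $\res\circ\,\cC=\res$.
\end{itemize}

If $H$ is the cokernel of a matrix with $g$ rows, then $\Fitt_i(H)$ is the ideal generated by the minors of size $g-i$. It is the unit ideal for $i\ge g$, and it commutes with base change. Over a discrete valuation ring $\cO$ with uniformizer $\varpi$,
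\begin{equation}\label{dvr}
\Fitt_i\Big(\bigoplus_j\cO/\varpi^{e_j}\Big)=\varpi^{\sum_{j>i}e_j}\cO\qquad(e_1\ge e_2\ge\cdots).
\end{equation}

\subsection{Anderson modules}\label{anderson}
In this paper, an \emph{Anderson module} $\phi$ over $O_R$ is given by an operator
\[
\phi_\theta=\partial+\alpha_1\tau+\dots+\alpha_r\tau^r\in M_d(O_R)[\tau],\qquad r\ge1,
\]
with $\partial-\theta$ strictly upper triangular. We allow $\alpha_r=0$. Drinfeld modules are the case $d=1$. If $R$ is a field and $\partial-\theta$ is only assumed nilpotent, the triangular shape is obtained by restricting scalars to $A$ and changing basis. This does not affect the class module.

Put $\Lambda=O_R^d$, $W=E_{R,\infty}^d$ and $n=d[E:K]$. Let $w_1,\dots,w_n$ be the $R[\theta]$-basis of $\Lambda$ coming from the basis of $O$. A series $c\in R((1/x))$ acts on $W$ by
\[
c(\partial)=\sum_{i<d}c^{[i]}(\theta)(\partial-\theta)^i,
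\]
where the $c^{[i]}$ are the Hasse derivatives. Consider the map $(c_l)\mapsto\sum c_l(\partial)w_l$. Once $x$ is identified with $\theta$, it is block unipotent, and its entries are differential operators with polynomial coefficients. It is therefore a bijection $R((1/x))^n\to W$ which takes $R[x]^n$ onto $\Lambda$ and changes orders by a bounded amount.

We write $W_j$ for the image of $x^{-j}R[[1/x]]^n$. Thus $W=\Lambda\oplus W_1$ and $\partial W_{j+1}=W_j$.

\subsection{Class modules and $L$-series values}
Let $\exp_\phi=\sum_j\epsilon_j\tau^j$ be the series with $\epsilon_0=1$ and $\exp_\phi\partial=\phi_\theta\exp_\phi$. The recursion for $\epsilon_j$ inverts $\theta^{q^j}-\theta$ plus a nilpotent operator, so $\epsilon_j\in M_d(E\otimes_kR)$. The \emph{class module} and the \emph{unit module} are
\[
H_\phi=\frac{W}{\Lambda+\exp_\phi(W)},\qquad U_\phi=\exp_\phi^{-1}(\Lambda).
\]
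They are $R[x]$-modules, with $x$ acting by $\phi_\theta$ and by $\partial$ respectively. The \emph{$L$-series value} is the product, over the maximal ideals $\mathfrak m$ of $O$,
\[
L(1,\phi)=\prod_{\mathfrak m}\frac{\det_{R[x]}(x-\partial\mid\Lambda/\mathfrak m\Lambda)}{\det_{R[x]}(x-\phi_\theta\mid\Lambda/\mathfrak m\Lambda)}\in1+x^{-1}R[[1/x]].
\]

\begin{theorem}[Demeslay {\cite[\S2]{Dem}}]\label{demeslay}
Let $R=k(t_1,\dots,t_s)$. Then $q^{-j}v_\infty(\epsilon_j)\to\infty$, the product $L(1,\phi)$ converges, $H_\phi$ has finite dimension over $R$, and $U_\phi$ is an $R[x]$-lattice in $W$. Moreover
\[
L(1,\phi)=[H_\phi]\,[\Lambda:U_\phi].
\]
Here $[H_\phi]$ is the monic generator of $\Fitt_0(H_\phi)$, and $[\Lambda:U_\phi]$ is the determinant, made monic, of an $R[x]$-basis of $U_\phi$ in an $R[x]$-basis of $\Lambda$.
\end{theorem}

Every $\phi$ arises by base change from a module with coefficients in a polynomial ring $k[\ut]$. So the two convergence statements hold for every $R$, and $\exp_\phi$ and $L(1,\phi)$ commute with base change.

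\subsection{Linear forms}\label{forms}
Let $D$ be the module of $R$-linear forms $W\to R$ which vanish on $\Lambda+W_j$ for some $j$. Fix a non-zero $K$-linear form $\ell:E\to K$, and let $\fa$ be the fractional ideal $\{z\in E:\ell(zO)\subset A\}$. Using dual bases of $O$ and $\fa$, we identify $D$ with $(\fa\otimes_kR)^d$ by
\[
f(w)=\res\ell(f\cdot w).
\]
In the same way, an element $z\in E_{R,\infty}$ lies in $\fa\otimes_kR$ if and only if $\res\ell(bz)=0$ for all $b\in O$. For $E=K$ and $d=1$ we take $\ell=\mathrm{id}$, so that $D=R[\theta]$.

\section{The class number formula with integral coefficients}

\subsection{A presentation of the class module}
There is a constant $c$ with $v_\infty(\tau^jw)\ge q^j(v_\infty(w)-c)$ for all $j$ and $w$. After enlarging $c$, both $\phi_\theta-\partial$ and $\exp_\phi-1$ send elements of order $v\ge c$ to elements of order at least $2(v-c)$. Hence, for all large $N\ge1$,
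\begin{equation}\label{large}
(\phi_\theta-\partial)W_j\subset W_j,\qquad(\exp_\phi-1)W_j\subset W_{j+1}\qquad(j\ge N).
\end{equation}
These conditions are stable under base change.

For $j\ge0$, the $R$-module $V_j=W/(\Lambda+W_{j+1})$ is free on the vectors $\partial^{-i}w_l$ with $1\le i\le j$. We order these by $i$ and then by $l$. We write $D_j\subset D$ for the dual of $V_j$. The identity of $W$ and $\phi_\theta$ both induce maps $V_{N+1}\to V_N$. We obtain a matrix with $nN$ rows and $nN+n$ columns,
\[
M_\phi=x-\phi_\theta:\ V_{N+1}\otimes_RR[x]\longrightarrow V_N\otimes_RR[x].
\]

\begin{lemma}\label{presentation}
The cokernel of $M_\phi$ is $H_\phi$. In particular, $H_\phi$ commutes with base change, and $\Fitt_0(H_\phi)$ contains a monic polynomial.
\end{lemma}

\begin{proof}
By \eqref{large} we have $\exp_\phi(W_{N+1})=W_{N+1}$, so $\exp_\phi(W)=\bigcup_j\phi_\theta^j(W_{N+1})$. Thus $H_\phi$ is the quotient of $W$, with $x$ acting by $\phi_\theta$, by the submodule generated by $\Lambda+W_{N+1}$. This $R[x]$-module $W$ is the cokernel of $x-\phi_\theta$ on $W\otimes_RR[x]$. Hence $H_\phi$ is the cokernel of the induced map $W\otimes_RR[x]\to V_N\otimes_RR[x]$, which has the same image as $M_\phi$. The minor on the first $nN$ columns is monic of degree $nN$.
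\end{proof}

Suppose that $R=F$ is a field, and let $\lambda\in F$. We put
\[
X=\{\xi\in W/\Lambda:\phi_\theta\xi=\lambda\xi\},\qquad Y=\{f\in D:f\circ\phi_\theta=\lambda f\}.
\]

\begin{lemma}\label{kernels}
The spaces $X$ and $Y$ are identified with the kernels of $M_\phi(\lambda)$ and of its transpose. If $m=\dim_FH_\phi/(x-\lambda)H_\phi$, then $\dim Y=m$ and $\dim X=m+n$.
\end{lemma}

\begin{proof}
By \eqref{large}, the map $\lambda-\phi_\theta:W_{N+2}\to W_{N+1}$ is bijective. By the snake lemma, $\lambda-\phi_\theta$ on $W/\Lambda$ has the same kernel and cokernel as $M_\phi(\lambda)$.
\end{proof}

\subsection{The polynomials $\BB_\phi(\uf)$}
For $f\in D$ and $w\in W$ we set
\[
\langle f,w\rangle=\sum_{j\in\mathbb Z}f\big(\exp_\phi(\partial^{-j-1}w)\big)\,x^j .
\]
This is a two-sided Anderson generating function. If $f\in D_i$ with $i\ge N$ and $w\in W_l$, the terms with $j\ge i-l$ vanish. So $\langle f,w\rangle$ lies in $R((1/x))$ and is continuous in $w$. The functional equation of $\exp_\phi$ gives
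\begin{equation}\label{shift}
\langle f\circ\phi_\theta,w\rangle=\langle f,\partial w\rangle=x\langle f,w\rangle .
\end{equation}
It follows that $\langle f,w\rangle$ is $R((1/x))$-linear in $w$.

\begin{definition}
For $\uf=(f_1,\dots,f_n)\in D^n$ we put
\[
\BB_\phi(\uf)=L(1,\phi)\,\det\big(\langle f_i,w_l\rangle\big)_{1\le i,l\le n}.
\]
\end{definition}

\begin{remark}
For $E=K$ and $d=1$ we have $\BB_\phi(f)=L(1,\phi)\sum_j\cC^j(\epsilon_jf)|_{\theta=x}$. The second factor is an adjoint exponential, in the spirit of \cite{Poo}. The next proposition is parallel to the description of Fitting ideals by Rubin--Stark elements in \cite{BKS}.
\end{remark}

\begin{proposition}\label{integral}
The $\BB_\phi(\uf)$ belong to $R[x]$ and generate $\Fitt_0(H_\phi)$.
\end{proposition}

\begin{proof}
For $\uf\in D_{N+1}^n$, let $\Delta(\uf)$ be the determinant of the square matrix obtained by appending the rows $f_1,\dots,f_n$ to $M_\phi$. By Lemma \ref{presentation}, these determinants generate $\Fitt_0(H_\phi)$. Since $D$ is the union of the $D_{N+1}$, it is enough to prove that $\BB_\phi=\Delta$ on $D_{N+1}^n$ for all large $N$. Both sides are multilinear and commute with base change. We may therefore assume that $R=k[\ut]$, and then that $R=F=k(\ut)$.

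Extend $f\mapsto(\langle f,w_l\rangle)_l$ to an $F((1/x))$-linear map
\[
\gamma:D_{N+1}\otimes_FF((1/x))\longrightarrow F((1/x))^n.
\]
The rows of $M_\phi$ have the form $xg-g\circ\phi_\theta$ with $g\in D_N$, so $\gamma$ kills them by \eqref{shift}. Thus $\BB_\phi$ and $\Delta$ are alternating $n$-forms on the quotient by the span of these rows. This quotient has dimension $n$, and so $\BB_\phi=c\Delta$ for some $c\in F((1/x))$.

Let $f_i^0$ be the coordinate on $\partial^{-N-1}w_i$. Then $\Delta(\uf^0)$ is monic of degree $nN$. By \eqref{large}, $\langle f_i^0,w_l\rangle$ equals $\delta_{il}x^N$ plus terms of lower degree. Hence $c\in1+x^{-1}F[[1/x]]$.

Let $\Gamma$ be the $F[x]$-module generated by $\gamma(D_{N+1})$. It is finitely generated of rank at most $n$, and it contains the basis $(\gamma(f^0_i))$ of $F((1/x))^n$. So it is a lattice. A vector $w$ lies in the dual lattice if and only if no $\langle f,w\rangle$ with $f\in D_{N+1}$ contains a negative power of $x$. This means that
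\[
\phi_\theta^j\exp_\phi(w)\in\Lambda+W_{N+2}\qquad\text{for all }j\ge0.
\]
For $i\ge N+2$, the operator $\phi_\theta$ maps $W_i\setminus W_{i+1}$ into $W_{i-1}\setminus W_i$. The condition is therefore equivalent to $\exp_\phi(w)\in\Lambda$, and the dual of $\Gamma$ is $U_\phi$.

Consequently the $\BB_\phi(\uf)$ with $\uf\in D_{N+1}^n$ generate $L(1,\phi)[\Lambda:U_\phi]^{-1}F[x]$. By Theorem \ref{demeslay} this is $\Fitt_0(H_\phi)$, which is also generated by the $\Delta(\uf)$. So $c\in F^\times$, and hence $c=1$.
\end{proof}

\section{Higher Fitting ideals}\label{higher}

\subsection{The ideals of Taylor coefficients}
Let $\cB$ be a $k$-subspace of $\cB_\infty=\bigoplus_{j\ge1}M_d(O)\tau^j$. A \emph{deformation of $\phi$ along $\cB$} is an Anderson module $\psi$ with coefficients in $R[\uy]=R[y_1,\dots,y_h]$ of the form
\[
\psi_\theta=\phi_\theta+y_1B_1+\dots+y_hB_h,\qquad B_l\in\cB .
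\]

\begin{definition}
The ideal $I_i(\phi,\cB)$ of $R[x]$ is generated by the coefficients of the monomials of degree at most $i$ in $\uy$ in the polynomials $\BB_\psi(\uf)$. Here $\psi$ runs through the deformations along $\cB$, and $\uf$ is arbitrary.
\end{definition}

By Proposition \ref{integral}, we may replace the $\BB_\psi(\uf)$ by any generators of $\Fitt_0(H_\psi)$. If $\cB$ has finite dimension, the single deformation given by a basis suffices, since the others arise from it by linear substitutions.

For $N$ large, each $B_l$ induces a map $V_{N+1}\to V_N$, and $M_\psi=M_\phi-\sum y_lB_l$. In a maximal minor of $M_\psi$, the coefficient of a monomial of degree $j$ is a linear combination of minors of $M_\phi$ of size $nN-j$. Therefore
\begin{equation}\label{easy}
I_i(\phi,\cB)\subset\Fitt_i(H_\phi),\qquad I_0(\phi,\cB)=\Fitt_0(H_\phi).
\end{equation}

\subsection{The formula}

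\begin{lemma}\label{moore}
Let $R=F$ be a field, and let $\sum_{l=1}^t f_l\otimes\xi_l\in D\otimes_F(W/\Lambda)$. If $\sum_lf_l(B\xi_l)=0$ for all $B\in\cB_\infty$, then $\sum_l f_l\otimes\xi_l=0$.
\end{lemma}

\begin{proof}
Using matrices with a single non-zero entry, we reduce to $d=1$. Since $D=\fa\otimes_kF$, we may take $f_1,\dots,f_t\in\fa$ linearly independent over $k$. Lift the $\xi_l$ to $W$. By \S\ref{forms}, the hypothesis says that $\sum_lf_l\tau^j(\xi_l)\in\fa\otimes_kF$ for all $j\ge1$. We must show that $\xi_l\in\Lambda$. Applying $k$-linear forms $F\to k$ to the coefficients, we reduce to $F=k$. Then $W$ is the product of the completions $E_v$ at the infinite places, and $\tau$ is the $q$-th power map.

For $e\ge t$ and $0\le i<t$, take the relation with $j=e-i$ and raise it to the power $q^i$. This gives
\[
\sum_lf_l^{q^i}\xi_l^{q^e}\in\fa^{q^i}.
\]
The Moore matrix $(f_l^{q^i})$ is invertible. So all the $\xi_l^{q^e}$ with $e\ge t$ lie in one fractional ideal of $E$, which forces $\xi_l^{q^t}\in O$. Each $E_v$ is separable over $E$, so $\xi_l^{q^t}$ is a $q^t$-th power in $E$. As $W$ is reduced, $\xi_l\in E$, and therefore $\xi_l\in O$.
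\end{proof}

\begin{theorem}[The higher class number formula]\label{fitting}
For every commutative $k$-algebra $R$, every Anderson module $\phi$ over $O_R$ and every $i\ge0$,
\[
\Fitt_i(H_\phi)=I_i(\phi,\cB_\infty).
\]
If $R$ is noetherian, a single deformation $\psi$ suffices for all $i$.
\end{theorem}

\begin{proof}
Write $I_i=I_i(\phi,\cB_\infty)$. By \eqref{easy}, it is enough to prove that $\Fitt_i(H_\phi)S\subset I_iS$ for the localization $S$ of $R[x]$ at an arbitrary prime. Let $F$ be the residue field of $S$, and let $\lambda\in F$ be the image of $x$. Let $X$, $Y$ and $m$ be as in Lemma \ref{kernels}, for the base change of $\phi$ to $F$. In suitable bases over $S$,
\[
M_\phi=\begin{pmatrix}M_0&0\\0&1\end{pmatrix},
\]
where $M_0$ has size $m\times(m+n)$ and entries in the maximal ideal.

By Lemma \ref{moore}, the forms $(f,\xi)\mapsto f(B\xi)$ span the space of bilinear forms on $Y\times X$. Choose $B_1,\dots,B_h$ giving a basis, so that $h=m(m+n)$. Let $\psi$ be the corresponding deformation, and write $\sum y_lB_l$ in blocks $G_{11},G_{12},G_{21},G_{22}$. Row and column operations over $S[[\uy]]$ transform $M_\psi$ into
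\[
\begin{pmatrix}M_0+Z&0\\0&1\end{pmatrix},\qquad Z=-G_{11}-G_{12}(1-G_{22})^{-1}G_{21}.
\]
The $h$ entries of $Z$ have no constant term. Their linear parts are the entries of $-G_{11}$. These form a basis of the linear forms in $\uy$ over $S$, because they do so over $F$. Hence the entries of $Z$ are formal coordinates:
\[
S[[\uy]]/(\uy)^{i+1}=S[Z]/(Z)^{i+1}.
\]

The maximal minors of $M_0+Z$ lie in $\Fitt_0(H_\psi)S[[\uy]]$, which is contained in $I_iS[[\uy]]+(\uy)^{i+1}$. So their coefficients of degree at most $i$ in $Z$ lie in $I_iS$. For $i\le m$, every minor of $M_0$ of size $m-i$ is such a coefficient, up to sign. This proves the inclusion for $i\le m$. In particular $I_mS=S$, which settles the case $i>m$.

Only finitely many Fitting ideals are proper. If $R$ is noetherian they are finitely generated, so finitely many $B_l$ suffice.
\end{proof}

\section{Deformations of the same rank}

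A small space $\cB$ need not induce all bilinear forms on $Y\times X$, so the argument of \S\ref{higher} does not apply to it. A much weaker property turns out to be enough to recover the elementary divisors.

\subsection{Newton polygons}
Let $\cO$ be an $R[x]$-algebra which is a discrete valuation ring, with uniformizer $\varpi$ and valuation $v$. We assume that $H_\phi\otimes_{R[x]}\cO$ has finite length, and we write
\[
H_\phi\otimes_{R[x]}\cO\cong\bigoplus_{j=1}^m\cO/\varpi^{e_j},\qquad e_1\ge\dots\ge e_m\ge1,
\]
with $e_j=0$ for $j>m$. The main example is the localization of $R[x]$ at a maximal ideal when $R$ is a field. Let $F$ be an algebraic closure of $\cO/\varpi$, and let $\lambda\in F$ be the image of $x$. The spaces $X$ and $Y$ refer to the base change of $\phi$ to $F$.

\begin{definition}
The \emph{Newton polygon} of $(\phi,\cB)$ is the lower convex hull of the points $(i,v(I_i(\phi,\cB)\cO))$, $i\ge0$. The \emph{Hodge polygon} of $\phi$ is the broken line through the points $(i,\sum_{j>i}e_j)$, $i\ge0$.
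\end{definition}

The non-zero slopes of the Hodge polygon are $-e_1,\dots,-e_m$.

\begin{proposition}\label{criterion}
Suppose that for every non-zero $f\in Y$, the space
\[
X_f=\{\xi\in X:f(B\xi)=0\text{ for all }B\in\cB\}
\]
has dimension at most $n$. Then the Newton polygon of $(\phi,\cB)$ is the Hodge polygon of $\phi$.
\end{proposition}

\begin{proof}
By \eqref{dvr} and \eqref{easy}, the Newton polygon lies on or above the Hodge polygon, and they start at the same point. It remains to prove that $v(I_i(\phi,\cB)\cO)=\sum_{j>i}e_j$ whenever $i\ge1$ and $e_i>e_{i+1}$.

Choose $B_1,\dots,B_h\in\cB$ spanning the same $F$-space of forms on $Y\times X$ as $\cB$, and put $G=\sum y_lB_l$. Choose bases over $\cO$ in which $M_\phi$ is $\operatorname{diag}(\varpi^{e_1},\dots,\varpi^{e_{nN}})$ followed by $n$ zero columns. The first $i$ coordinates of the target reduce to a basis of a subspace $Y'\subset Y$. The first $i$ and the last $n$ basis vectors of the source reduce to a basis of a subspace $X'\subset X$.

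We claim that some $F$-linear combination of the $B_l$ has rank $i$ on $Y'\times X'$. Let $\beta$ be a combination of maximal rank $\rho$, and suppose that $\rho<i$. Its left kernel contains some $f\ne0$. Its right kernel has dimension $i+n-\rho>n$, so it contains some $\xi\notin X_f$. Pick $l$ with $f(B_l\xi)\ne0$, and border a non-singular $\rho\times\rho$ block of $\beta$ by $f$ and $\xi$. The corresponding minor of $\beta+zB_l$ is a polynomial in $z$ with non-zero linear term. Since $F$ is infinite, this contradicts the maximality of $\rho$.

So there is a set $J$ of $i$ columns, among the first $i$ and the last $n$, such that the minor $g$ of $G$ on the first $i$ rows and the columns $J$ is non-zero modulo $\varpi$. Consider the maximal minor of $M_\phi-G$ on the columns $J\cup\{i+1,\dots,nN\}$. Its part of degree $i$ in $\uy$ is a signed sum of minors of $M_\phi$ of size $nN-i$, each multiplied by the complementary minor of $G$. As $e_i>e_{i+1}$, exactly one of these minors of $M_\phi$ has the least valuation $\sum_{j>i}e_j$, namely the one on the rows and columns $i+1,\dots,nN$. Its complementary minor is $g$. Hence some coefficient of degree $i$ has valuation exactly $\sum_{j>i}e_j$.
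\end{proof}

\subsection{Minimal modules}
In this subsection and the next, $R=F$ is an algebraically closed field and $\lambda\in F$. We put $E_F=E\otimes_KF(\theta)\subset E_{F,\infty}$.

\begin{definition}
The module $\phi$ is \emph{minimal at $\lambda$} if every $\xi\in E_F^d$ with $(\phi_\theta-\lambda)\xi\in\Lambda$ lies in $\Lambda$.
\end{definition}

\begin{remark}
This plays the role of the hypothesis on Tamagawa numbers in the theory of Euler systems. It holds for every $\lambda$ if $d=1$ and $\alpha_r\in O_F^\times$, for instance for the Carlitz module over any $E$. Indeed, let $\delta$ be the degree of the polar divisor of $\xi$ on $\operatorname{Spec}O_F$. The polar divisor of $\tau^j\xi$ has degree $q^j\delta$. So $q^r\delta\le(1+q+\dots+q^{r-1})\delta$, and $\delta=0$.
\end{remark}

\begin{lemma}\label{samerank}
Suppose that $\phi$ is minimal at $\lambda$, and let $\cB=\bigoplus_{j=1}^rM_d(O)\tau^j$. Then $X_f=0$ for every non-zero $f\in Y$.
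\end{lemma}

\begin{proof}
The ring $E_F$ is a product of fields, indexed by the embeddings in $F$ of the constant field of $E$. The map $\tau$ permutes its primitive idempotents transitively.

Let $\xi\in W$ represent an element of $X_f$. By \S\ref{forms}, the product of a coordinate of $f$ and a coordinate of $\tau^j\xi$ lies in $E_F$ for $1\le j\le r$. Choose a primitive idempotent $\varepsilon$ with $\varepsilon f\ne0$. Then
\begin{equation}\label{idem}
\varepsilon\,\tau^j\xi\in E_F^d\qquad(1\le j\le r).
\end{equation}
Since $(\phi_\theta-\lambda)\xi\in\Lambda$ and $\partial-\lambda$ is invertible over $E_F$, \eqref{idem} implies that $\varepsilon\xi\in E_F^d$. Applying $\tau$, we find that \eqref{idem} also holds for $\tau(\varepsilon)$, and so for every primitive idempotent. Hence $\xi\in E_F^d$, and $\xi\in\Lambda$ by minimality.
\end{proof}

\subsection{The case of rank one}
We now take $E=K$ and $\phi_\theta=\theta+\alpha\tau$, with $\alpha\in F[\theta]$. Let $T\subset X$ be the image of the kernel of $\phi_\theta-\lambda$ on $W=F((1/\theta))$. The ratio of two non-zero elements of this kernel is fixed by $\tau$, so $\dim T\le1$. Comparing orders in $\alpha\tau\xi=(\lambda-\theta)\xi$ shows that $T=0$ unless $\deg\alpha\equiv1\pmod{q-1}$.

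\begin{proposition}\label{pade}
Suppose that $\deg\alpha\le s$ and that $\phi$ is minimal at $\lambda$. Let $f\in Y$ be non-zero, and let $\xi\in X$. If $\res(bf\tau\xi)=0$ for all $b\in A$ with $\deg b<s$, then $\xi\in T$.
\end{proposition}

\begin{proof}
We have $\res(f\alpha\tau w)=\res(\cC(\alpha f)w)$ for all $w$. So the condition $f\in Y$ reads
\begin{equation}\label{adjoint}
(\lambda-\theta)f=\cC(\alpha f).
\end{equation}
Put $\delta=\deg f$. Comparing degrees in \eqref{adjoint} gives $q(\delta+1)+q-1\le s+\delta$, that is,
\begin{equation}\label{degree}
s+1+\delta\ge q(\delta+2).
\end{equation}
In particular $\delta<s$. Lift $\xi$ to $W$ and put $c=(\phi_\theta-\lambda)\xi\in F[\theta]$. The hypothesis says that
\[
f\,\tau\xi=g+\eta,\qquad g\in F[\theta],\quad v_\infty(\eta)\ge s+1 .
\]

We first construct a rational approximation to $\xi$. Write $f=\sum_{i=0}^{q-1}\theta^i\tau(f_i)$, and decompose $g$ and $\eta$ in the same way. Then $f_i\xi=g_i+\eta_i$ for each $i$, and
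\[
q\deg f_i\le\delta<s+1\le q\,v_\infty(\eta_j)\qquad\text{for all }i,j.
\]
The polynomial $f_ig_j-f_jg_i=f_j\eta_i-f_i\eta_j$ thus has positive order at infinity, so it is zero. Hence there is $\xi'\in F(\theta)$ with $g_i=f_i\xi'$ for all $i$. This gives
\[
f\,\tau\xi'=g,\qquad f\,\tau(\xi-\xi')=\eta .
\]
By \eqref{degree}, the second equality implies that $v_\infty(\xi-\xi')\ge\delta+2$.

We next show that $\xi'$ satisfies the same equation as $\xi$. By \eqref{adjoint},
\[
(\lambda-\theta)f\xi'=\cC(\alpha f)\xi'=\cC(\alpha f\tau\xi')=\cC(\alpha g).
\]
Therefore
\[
f\cdot(\phi_\theta-\lambda)(\xi-\xi')=fc+\cC(\alpha g)-\alpha g
\]
is a polynomial. It also equals $(\theta-\lambda)f\,(\xi-\xi')+\alpha\eta$, and both terms of this sum have order at least $1$. So it vanishes.

Thus $(\phi_\theta-\lambda)\xi'=c$, and $\xi'\in F[\theta]$ by minimality. The class of $\xi$ is then represented by $\xi-\xi'$, which is killed by $\phi_\theta-\lambda$.
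\end{proof}

\subsection{The structure theorem}
We return to a general $R$, with $\cO$, $F$ and $\lambda$ as at the beginning of this section.

\begin{theorem}\label{newton}
Suppose that the base change of $\phi$ to $F$ is minimal at $\lambda$. The Newton polygon of $(\phi,\cB)$ is the Hodge polygon of $\phi$ in each of the following cases:
\begin{enumerate}
\item $\cB=\bigoplus_{j=1}^rM_d(O)\tau^j$;
\item $E=K$, $\phi_\theta=\theta+\alpha\tau$ with $\deg\alpha\le s$, and $\cB=\{b\tau:b\in A,\ \deg b<s\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{criterion}. In case (1), $X_f=0$ by Lemma \ref{samerank}. In case (2), $X_f\subset T$ by Proposition \ref{pade}, and $\dim T\le1=n$.
\end{proof}

\begin{remark}
The theorem gives $I_i(\phi,\cB)\cO=\Fitt_i(H_\phi)\cO$ at the vertices of the polygon, and this determines all the $e_j$. We do not know whether, for these spaces $\cB$, the equality also holds between two vertices.
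\end{remark}

\section{Evaluation at Dirichlet characters}

\subsection{Setting}
We follow the conventions of \cite[\S9.1]{APT}. Let $\chi=\prod_i\vartheta_{P_i}^{N_i}$ be a non-trivial Dirichlet character of conductor $a=\prod_iP_i$. Here $\vartheta_{P_i}$ is evaluation at a root $\zeta_i\in k^{ac}$ of the prime $P_i$, and $1\le N_i\le q^{\deg P_i}-2$. Write $N_i=\sum_jn_{i,j}q^j$ in base $q$. The \emph{type} of $\chi$ is $s=\sum n_{i,j}$. We put
\[
\alpha_\chi=\prod_{i,j}(\zeta_i^{q^j}-\theta)^{n_{i,j}}\in k_a[\theta],
\]
where $k_a$ is the splitting field of $a$. Let $H_a$ be the class module of the Carlitz module over the $a$-th cyclotomic function field. By \cite[Lemma 9.1]{APT}, the $\chi$-part $H_\chi$ of $H_a\otimes_kk_a$ is the class module of $\theta+\alpha_\chi\tau$, with $E=K$ and $R=k_a$.

Let $\mathbb A^s$ be the affine space of polynomials
\[
\alpha=(-\theta)^s+a_{s-1}\theta^{s-1}+\dots+a_0 .
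\]
Let $\cU_s\subset\mathbb A^s$ be the set of those which have no root of multiplicity at least $q$ and are not divisible by $P^{q-1}$ for any prime $P$ of $A$. It is open and non-empty. Reading multiplicities as digits, we see that $\chi\mapsto\alpha_\chi$ is a bijection from the characters of type $s$ onto $\cU_s(k^{ac})$.

\begin{lemma}\label{minimal}
If $\alpha\in\cU_s(k^{ac})$, then $\theta+\alpha\tau$ is minimal at every $\lambda\in k^{ac}$.
\end{lemma}

\begin{proof}
Let $\xi\in k^{ac}(\theta)$ be such that $\alpha\tau\xi+(\theta-\lambda)\xi$ is a polynomial. For $z\in k^{ac}$, let $\mu_z\ge0$ be the order of the pole of $\xi$ at $z$. Let $n_z\le q-1$ be the multiplicity of $z$ as a root of $\alpha$. Suppose that $\mu=\max\mu_z$ is positive.

If $\mu_{z^q}=\mu$, then $\alpha\tau\xi$ has a pole of order $q\mu-n_z\ge\mu$ at $z$. This pole must cancel against $(\theta-\lambda)\xi$, which forces $\mu_z=\mu=1$ and $n_z=q-1$. So the finite non-empty set $\{z:\mu_z=\mu\}$ is a union of Frobenius orbits, and $n_z=q-1$ on it. Then some $P^{q-1}$ divides $\alpha$, a contradiction.
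\end{proof}

\subsection{The structure of $H_\chi$}

\begin{theorem}\label{characters}
Let $\chi$ be a Dirichlet character of type $s\ge1$ and conductor $a$. Let $\fp$ be a maximal ideal of $k_a[x]$, and write
\[
(H_\chi)_\fp\cong\bigoplus_{j=1}^mk_a[x]/\fp^{e_j},\qquad e_j\ge1 .
\]
\begin{enumerate}
\item The $\fp$-adic Newton polygon of $\theta+\alpha_\chi\tau$ along $\{b\tau:\deg b<s\}$ has non-zero slopes $-e_1,\dots,-e_m$.
\end{enumerate}
Suppose moreover that $s\ge q$ and $s\equiv1\pmod{q-1}$.
\begin{enumerate}
\setcounter{enumi}{1}
\item Let $b=y_0+y_1\theta+\dots+y_{s-1}\theta^{s-1}$, and extend $v_\fp$ to an algebraic closure of $k_a(\uy)(x)$, trivially on $k_a(\uy)$. The polynomial $z\mapsto\BB_s(\alpha_\chi+zb)$ has exactly $m$ zeros of positive valuation, counted with multiplicity. Their valuations are $e_1,\dots,e_m$.
\item If $\lambda\in k^{ac}$ is a zero of $\fp$, then the hypersurface $\BB_s=0$ in $\mathbb A^s\times\mathbb A^1$ has multiplicity $m$ at $(\alpha_\chi,\lambda)$.
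\end{enumerate}
\end{theorem}

\begin{proof}
(1). This is Theorem \ref{newton}(2), which applies by Lemma \ref{minimal}.

(2). Let $\mathcal H$ be the class module of the universal parameter over $k[a_0,\dots,a_{s-1}]$. The ring $k[\ut]$ is faithfully flat over this ring. So \cite[Theorem 7.7]{APT} and Lemma \ref{presentation} show that $\BB_s$ generates $\Fitt_0(\mathcal H)$. By base change, $\BB_s(\alpha_\chi+b)$ generates $\Fitt_0(H_\psi)$, where $\psi_\theta=\theta+(\alpha_\chi+b)\tau$.

Let $c_i$ be the homogeneous part of degree $i$ in $\uy$ of $\BB_s(\alpha_\chi+b)$. Then
\[
\BB_s(\alpha_\chi+zb)=\sum_ic_iz^i,\qquad v_\fp(I_i)=\min_{j\le i}v_\fp(c_j).
\]
So the Newton polygon of this polynomial in $z$ has the same segments of negative slope as the polygon in (1). This proves (2).

(3). By (1), the first $c_i$ which is non-zero modulo $\fp$ is $c_m$. So the restriction of $\BB_s$ to $x=\lambda$ vanishes to order exactly $m$ at $\alpha_\chi$, and the multiplicity is at most $m$. Over the local ring at $(\alpha_\chi,\lambda)$, the module $\mathcal H$ has a presentation with $m$ rows and entries in the maximal ideal. So $\BB_s$ lies in the $m$-th power of that ideal, and the multiplicity is at least $m$.
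\end{proof}

\begin{remark}
Let $P$ be a prime dividing $a$, and let $\fp$ be the prime above $P(x)$ singled out by the $P$-adic embedding of \cite[\S9.1]{APT}. Then $(H_\chi)_\fp$ is the module in the Herbrand--Ribet theorem \cite[Theorem 9.16]{APT}. That theorem detects its non-vanishing by a generalized Bernoulli--Carlitz number. Theorem \ref{characters} gives its isomorphism class.
\end{remark}

\subsection{Characters with many generators}
The next argument is the one which proves Martens' theorem on special divisors \cite[Chapter IV, \S5]{ACGH}. Put $\kappa=1$ if $s\equiv1\pmod{q-1}$, and $\kappa=0$ otherwise.

\begin{corollary}\label{codim}
Let $m\ge1$. The characters $\chi$ of type $s$ for which $H_\chi$ needs at least $m$ generators form a closed subset of $\cU_s$ of codimension at least $2m-1-\kappa$.
\end{corollary}

\begin{proof}
We work over $k^{ac}$, with the matrix $M$ of the universal parameter. Let $\Sigma\subset\cU_s\times\mathbb A^1$ be the closed set where the cokernel of $M$ has dimension at least $m$. By Lemma \ref{presentation}, $\Sigma$ is finite over $\cU_s$. Its image is the set in the statement, which is therefore closed.

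Let $(\alpha,\lambda)$ be a point where the cokernel has dimension $m'\ge m$. In the fibre over $\lambda$, consider the locus where the dimension is exactly $m'$. Its Zariski tangent space at $\alpha$ is annihilated by the linear forms
\[
b\longmapsto\res(bf\tau\xi),\qquad f\in Y,\ \xi\in X,
\]
because these are combinations of the differentials of the minors of size $N-m'+1$.

Let $X'$ be a complement of $T$ in $X$, so that $\dim X'\ge m'+1-\kappa$. The above forms define a linear map from $Y\otimes X'$ to the cotangent space of $\mathbb A^s$. By Proposition \ref{pade}, its projectivized kernel misses the Segre variety, whose dimension is $m'+\dim X'-2$. So its rank is at least $m'+\dim X'-1\ge2m-\kappa$.

Every fibre of $\Sigma\to\mathbb A^1$ thus has dimension at most $s-2m+\kappa$. Hence $\dim\Sigma\le s+1-2m+\kappa$.
\end{proof}

The case $\kappa=0$, $m=1$ recovers the pseudo-nullity theorem of \cite{ATR}. For $\kappa=1$ and $m=2$ we get codimension at least $2$, whereas the pseudo-cyclicity theorem of \cite{ATR} amounts to codimension at least $1$. We do not claim that the bound is optimal for $m\ge2$.

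\subsection{Examples}
Let $s=q+(q-1)u$ with $u\ge1$. By \cite[Proposition 7.2]{APT} and its proof, the class module of $\alpha\in\mathbb A^s$ is $V_u$, with basis $\theta^{-1},\dots,\theta^{-u}$. Thus $\BB_s(\alpha)$ is the characteristic polynomial of $\theta+\alpha\tau$ on $V_u$.

\subsubsection{Two characters with the same class number}
For $q=3$ and $s=7$, the matrix of $\theta+\alpha\tau$ is $\left(\begin{smallmatrix}a_2&1+a_5\\a_1&a_4\end{smallmatrix}\right)$, and
\[
\BB_7=(x-a_2)(x-a_4)-a_1(1+a_5).
\]
The polynomials $1-\theta^7$ and $1-\theta^3-\theta^5-\theta^7$ are squarefree, so they are the parameters of two quadratic characters. At both of them $\BB_7$ takes the value $x^2$. The expansions of $\BB_7(\alpha_\chi+zb)$ are respectively
\begin{gather*}
x^2-\big(y_1+x(y_2+y_4)\big)z+(y_2y_4-y_1y_5)z^2,\\
x^2-x(y_2+y_4)z+(y_2y_4-y_1y_5)z^2 .
\end{gather*}
In the open $x$-adic unit disc, the first has one zero, of valuation $2$. The second has two zeros, of valuation $1$. Accordingly, the class modules are $k_a[x]/x^2$ and $(k_a[x]/x)^2$.

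\subsubsection{Minimality cannot be dropped}\label{nonminimal}
Let $u>q$ and $\alpha=-\theta^s$. Then $\phi_\theta(\theta^{-j})=\theta^{1-j}-\theta^{s-qj}$, and $s-qj>1-j$ for $1\le j\le u$. So $\phi_\theta$ is nilpotent of rank $u-1$ on $V_u$, and $H_\phi\cong k[x]/x^u$. The Hodge polygon at $x=0$ therefore has the vertex $(1,0)$.

The kernel of $\phi_\theta$ on $V_u$ is spanned by $\theta^{-1}$, and the kernel of its transpose by the coordinate on $\theta^{-u}$. At $x=0$, the derivative of $\BB_s$ in the direction $b$ is thus proportional to the coefficient of $\theta^{-u}$ in $b\theta^{-q}$. This coefficient is zero for every polynomial $b$. Hence $I_1\subset xk[x]$, and the conclusion of Theorem \ref{newton}(2) fails. Theorem \ref{fitting} still applies to this module.

\end{document}
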